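\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\name}{\textsc{HoroHC}}
\newcommand{\hyp}{\textsc{HypHC}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CD}{C_{\mathrm{Dasgupta}}}
\newcommand{\CH}{C_{\mathrm{HypHC}}}
\newcommand{\CO}{C_{\mathrm{HoroHC}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title{From Local Minima to Good Trees:\\ Hierarchical Clustering by Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient-based Hierarchical Clustering (HC) trains an embedding of the data and then decodes a tree from it. The guarantee of Chami et al.\ for this approach applies to a global minimizer, and they left open whether a polylogarithmic approximation can be reached by optimization. We answer this question with a new loss, \name{}, built from hyperbolic lowest common ancestors in polylogarithmic dimension. On every input, \emph{every} approximate second-order stationary point decodes to a tree within a factor $O(\sqrt{\log n})$ of Dasgupta's optimum. Perturbed gradient descent therefore matches, in polynomial time, the best ratio known for any algorithm. A change of loss is necessary: the original one has local minima with ratio $\Omega(n/\log^3 n)$ in every dimension. Our main tool is a Johnson--Lindenstrauss lemma for optimization landscapes. For a broad class of convex functions of squared distances, every local minimum in low dimension is as good as the best solution in any dimension, up to a small distortion. The lemma applies to general semidefinite programs. Once a small relative error is allowed, it lowers the rank needed to exclude bad local minima from polynomial to logarithmic, which is optimal.
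\end{abstract}

\section{Introduction}
Hierarchical Clustering (HC) organizes $n$ datapoints into a binary tree so that similar points share small subtrees. Dasgupta~\cite{das} turned this task into an optimization problem by assigning a cost to each tree. The best known polynomial-time approximation ratio for his cost is $O(\sqrt{\log n})$~\cite{cc,ckmm}. It comes from the semidefinite program (SDP) of Arora, Rao and Vazirani~\cite{arv}.

Machine learning pipelines favor a different kind of algorithm: keep a short vector for each datapoint and run gradient descent on a fixed loss. Chami, Gu, Chatziafratis and R\'e~\cite{hyphc} developed such a method, \hyp{}, using hyperbolic embeddings. They proved that the global minimizer of its loss, over suitably spread embeddings, decodes to a $(1+\varepsilon)$-optimal tree. This says nothing about the points at which gradient descent stops. They asked for a better understanding of the optimization problem, and in particular for polylogarithmic approximations.

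We show that gradient descent can achieve the ratio $O(\sqrt{\log n})$ for Dasgupta's cost, with no assumption on the data or on the success of the optimizer. There are three obstacles:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item Which \textbf{loss} should be used? A loss that follows the discrete cost closely can inherit its bad local optima.
\item How can bad local minima be excluded in \textbf{low dimension}? General results on factorized SDPs require dimension about $\sqrt m$ for $m$ constraints. The program of~\cite{arv} has $\Theta(n^3)$ constraints, so these results save nothing.
\item How can a tree be \textbf{decoded} when the constraints hold only approximately?
\end{enumerate}
Our method, \name{}, handles them as follows.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The loss combines an attraction term, which is linear in the similarities, with triplet and repulsion terms that do not depend on the data.
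\item We prove a general landscape theorem. If a convex function of squared distances has relative curvature at most $\kappa$, then its second-order stationary points in dimension $k$ compete with all solutions in all dimensions, up to distortion $1\pm2\kappa/k$.
\item The remaining error in the triangle inequalities is $1+O(1/\log n)$. It compounds to a constant along paths, which the rounding of~\cite{arv} tolerates.
\end{enumerate}
We obtain (a) a guarantee on \textbf{clustering quality} at every approximate second-order stationary point (Theorem~\ref{thm:main}), and (b) \textbf{polynomial running time} for perturbed gradient descent (Theorem~\ref{thm:gd}). A variant of the loss gives ratio $O(n^{O(1/k)}\sqrt{\log n})$ in dimension $k$ (Theorem~\ref{thm:trade}). In contrast, \hyp{} has local minima that are nearly as bad as any tree can be (Theorem~\ref{thm:trap}). Finally, (c) the landscape theorem (Theorem~\ref{thm:jl}) is \textbf{general}. It shows that local optimization solves SDPs up to relative error in logarithmic rank, and solves distance geometry problems in the optimal Johnson--Lindenstrauss dimension (Section~\ref{sec:sdp}).

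\section{Related Work}
\paragraph{Gradient-based Hierarchical Clustering}
Continuous approaches include ultrametric fitting~\cite{ufit}, gHHC~\cite{ghhc} and \hyp{}~\cite{hyphc}, from which we take the hyperbolic lowest common ancestor. Later hyperbolic methods change the objective or improve scalability~\cite{cse,hypertree}. For ratio cuts, Bresson et al.~\cite{bresson} prove that a descent method converges to a critical point. To our knowledge, no worst-case bound on Dasgupta's cost was known for the stationary points of an embedding loss in polylogarithmic dimension.

\paragraph{Dasgupta's cost}
Roy and Pokutta~\cite{rp} obtained ratio $O(\log n)$ by linear programming. Charikar and Chatziafratis~\cite{cc} and Cohen-Addad et al.~\cite{ckmm} obtained $O(\sqrt{\log n})$, and constant ratios are ruled out under the Small Set Expansion hypothesis~\cite{cc,rp}. We borrow from~\cite{cc,rp} the use of one spreading metric for each cluster size. For the underlying uniform sparsest cut problem, recent preprints prove NP-hardness of every constant ratio and an SDP integrality gap of $(\log n)^{1/2-o(1)}$~\cite{oai}.

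\paragraph{Low-rank landscapes}
Burer and Monteiro~\cite{bm} proposed solving an SDP through a factorization $XX^\top$. For $m$ constraints and generic or smoothed costs, rank of order $\sqrt m$ removes spurious local minima under regularity assumptions~\cite{bvb,bbjn}. This order is necessary for exact optimality~\cite{ww}. The closest result to ours is that of Mei, Misiakiewicz, Montanari and Oliveira~\cite{mmmo}. For SDPs whose constraints only fix the diagonal or diagonal blocks, they bound the error of rank-$k$ local optima by $O(1/k)$ times the range of the objective. We use their device of averaging the Hessian over directions built from a reference solution. Our contribution is a curvature condition under which this average controls arbitrarily many constraints at once.

\paragraph{Dimension reduction}
Random projection preserves the distances of a \emph{given} point set in dimension $O(\delta^{-2}\log n)$~\cite{jl}, which is optimal~\cite{ln}. So, Ye and Zhang~\cite{syz} extend this to a given SDP solution. Tsikouras et al.~\cite{tct} find Johnson--Lindenstrauss maps for given points by optimizing over distributions of matrices. Criscitiello et al.~\cite{snl} prove benign landscapes for sensor network localization with all distances known, in logarithmic dimension for random points and polynomial dimension in the worst case. Our theorem allows arbitrary constraints and never computes the high-dimensional solution.

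\section{Background}
\subsection{Similarity-based Hierarchical Clustering}
\paragraph{Notations}
The input consists of similarities $w_{ij}=w_{ji}\ge0$ on $[n]$, not all zero. For a rooted binary tree $T$ with leaves $[n]$, let $|T[i\vee j]|$ count the leaves below the lowest common ancestor (LCA) of $i$ and $j$. We write $\{i,j|l\}$ if $l$ is not one of these leaves. Put
\[
\CD(T;w)=\sum_{i<j}w_{ij}\,|T[i\vee j]|,\qquad \OPT=\min_T\CD(T;w).
\]
Except in Appendix~\ref{app:trap}, we normalize $\sum_{i<j}w_{ij}=1$. Every tree then costs between $2$ and $n$, so for upper bounds we may assume $n\ge2^{15}$.

\paragraph{Stationary points}
Matrices carry the Frobenius norm. A point $X$ is \emph{$\mu$-stationary} for $f$ if $\|\nabla f(X)\|\le\mu$ and $\nabla^2f(X)\succeq-\mu I$. For $\mu=0$ we call it \emph{second-order stationary}. All local minima of a $C^2$ function have this property.

\subsection{Hyperbolic geometry}
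\paragraph{Poincar\'e model and \hyp{}}
For points $z_i,z_j$ of the Poincar\'e ball $\mathbb B_k$, the hyperbolic LCA $z_i\vee z_j$ is the point of their geodesic segment nearest to the origin. Let $e_{ij}$ be its distance to the origin. At temperature $\tau>0$, the loss of~\cite{hyphc} is
\[
\CH(Z;w,\tau)=\sum_{i<j<l}\big[(1-\pi_{ij})w_{ij}+(1-\pi_{il})w_{il}+(1-\pi_{jl})w_{jl}\big]+2\sum_{i<j}w_{ij},
\]
where in each triplet $(\pi_{ij},\pi_{il},\pi_{jl})$ is the softmax of $(e_{ij},e_{il},e_{jl})/\tau$. Replacing the softmax by the indicator of the pair that $T$ merges first gives $\CD(T;w)$. The \hyp{} decoder is single linkage: it processes pairs in decreasing order of $e_{ij}$.

\paragraph{Half-space model}
Hyperbolic space can also be modeled as $\R^k\times(0,\infty)$, where geodesics are vertical lines and semicircles orthogonal to the boundary. If we move the root to the ideal point $\infty$, the LCA becomes the highest point of a geodesic segment. Spheres about the root become horizontal hyperplanes, called \emph{horospheres}.

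\section{Horospherical Hierarchical Clustering}
We describe the representation, the loss and the decoder, and then state the guarantee and the landscape theorem behind it.

\subsection{Continuous tree representation}
We use one embedding for each scale $s\in\{0,\dots,\lfloor\log_2n\rfloor\}$. The embedding at scale $s$ represents the clusters with at most $2^s$ points. It places datapoint $i$ on a fixed horosphere, at $z_i^s=(2x_i^s,n^{-1/2})$ with $x_i^s\in\R^k$. The semicircle through $z_i^s$ and $z_j^s$ has center $(x_i^s+x_j^s,0)$, so the squared height of their LCA is
\begin{equation}\label{eq:D}
D^s_{ij}=\frac1n+\|x_i^s-x_j^s\|^2.
\end{equation}
The vectors $x_i^s$ are the rows of the parameter matrix $X$. Horospheres are flat, so we can use ordinary gradients in $X$.

\subsection{Differentiable objective function}
Let $r=\lceil4\ln n\rceil$ and $K(u)=\int_u^\infty(1+v^r)^{-1}dv$, a smooth version of $\max(1-u,0)$. Define
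\begin{align}
F(X)&=\sum_s2^s\sum_{i<j}w_{ij}D^s_{ij},\notag\\
L(X)&=F(X)+e^{-4r}\sum_s\Bigg[\sum_{i,j,l\text{ distinct}}D^s_{ij}\bigg(\frac{D^s_{ij}}{D^s_{il}+D^s_{lj}}\bigg)^{r^2}
+\sum_i\bigg(2^{-s}\sum_{j\ne i}K(D^s_{ij})\bigg)^r\Bigg],\label{eq:L}\\
\CO(X;w)&=\ln L(X)+n^{-3}\|X\|^2.\notag
\end{align}
The attraction term $F$ lowers the LCAs of similar points. The triplet terms penalize violations of the triangle inequality for $D^s$. The repulsion terms penalize points with many more than $2^s$ close neighbors. The logarithm and the weight decay serve to control the convergence of gradient descent.

\subsection{Decoding}
Let $\rho^s$ be the shortest-path metric of the complete graph on $[n]$ with edge lengths $D^s_{ij}$. Algorithm~\ref{alg:dec} splits clusters from the top down, using the rounding of~\cite{arv} at the scale that matches the size of the cluster. We write $\dec_\Lambda(X)$ for its output on $A=[n]$. It uses the constants
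\[
H=\lceil\sqrt{\ln n}\,\rceil,\qquad \Delta=2^{-22}/(\Lambda^2H).
\]

\begin{algorithm}[h]
\caption{Decoding a cluster $A\subseteq[n]$ with parameter $\Lambda$}\label{alg:dec}
\begin{algorithmic}[1]
\If{$|A|<2^{15}$} \Return any binary tree on $A$ \EndIf
\State $s\gets\lfloor\log_2|A|\rfloor-15$
\Repeat
\State draw a standard Gaussian $g\in\R^k$ and sort $A$ by $\langle g,x_i^s\rangle$
\State $P,Q\gets$ the first and the last $\lceil|A|/4\rceil$ points
\While{some $i\in P$, $j\in Q$ have $\rho^s_{ij}\le\Delta$} remove $i$ from $P$ and $j$ from $Q$ \EndWhile
\Until{$|P|\ge|A|/8$}
\State $S\gets$ the set $\{i\in A:\rho^s(i,P)\le\theta\}$, $0\le\theta\le\Delta$, with the least cut weight $w(S,A\setminus S)$
\State \Return the tree whose two subtrees are decoded from $S$ and $A\setminus S$
\end{algorithmic}
\end{algorithm}

\subsection{Approximation ratio result}
\begin{theorem}\label{thm:main}
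Let $k\ge5r^3=\Theta(\log^3n)$ and $\Lambda=e^5$. For all similarities $w$ and every $n^{-3}$-stationary point $X$ of $\CO(\cdot;w)$, the decoder runs in expected polynomial time, and its output always satisfies
\[
\CD(\dec_\Lambda(X);w)\le O(\sqrt{\log n})\cdot\OPT.
\]
\end{theorem}
The proof is in Appendix~\ref{app:main}. It compares $X$ with an embedding of an optimal tree. That embedding may need $n$ dimensions, and the comparison rests on the following notion.

\begin{definition}\label{def:tame}
A $C^2$ function $\Psi:(0,\infty)^m\to\R$ is \emph{$\kappa$-tame} if, for all $u\in(0,\infty)^m$ and $v\in\R^m$,
\[
0\le v^\top\nabla^2\Psi(u)\,v\le\kappa\sum_c|\partial_c\Psi(u)|\frac{v_c^2}{u_c}.
\]
A \emph{form} is a function $q_c(X)=\alpha_c+\tr(X^\top A_cX)$, where $\alpha_c\ge0$ and $A_c$ is a positive semidefinite $N\times N$ matrix. It is defined for matrices $X$ with $N$ rows and any number of columns.
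\end{definition}
Squared distances and their nonnegative combinations are forms. Let $q=(q_1,\dots,q_m)$ be a list of forms, possibly with repetitions, and let $f=\Psi\circ q$. For $0\le\varepsilon<1$, the value of $Y$ \emph{under distortion $\varepsilon$} is
\[
f_\varepsilon(Y)=\max\big\{\Psi(u):\ |u_c-q_c(Y)|\le\varepsilon q_c(Y)\text{ for all }c\big\}.
\]

\begin{theorem}[Johnson--Lindenstrauss lemma for landscapes]\label{thm:jl}
Let $f=\Psi\circ q$ with $\Psi$ $\kappa$-tame, and let $2\kappa/k\le\varepsilon<1$. Let $X\in\R^{N\times k}$ and $Y\in\R^{N\times k'}$ make all the forms positive, where $k'$ is arbitrary. If $\nabla^2f(X)\succeq-\nu I$, then
\[
f(X)\le f_\varepsilon(Y)+\tfrac12\langle\nabla f(X),X\rangle+\tfrac\nu2\|Y\|^2.
\]
In particular, every second-order stationary point satisfies $f(X)\le\inf_Yf_\varepsilon(Y)$.
\end{theorem}
The proof is in Appendix~\ref{app:tame}. We try adding each column of $Y$ to each column of $X$. Summed over these moves, the gain from moving toward $Y$ grows linearly with $k$, while the price paid for the curvature of $\Psi$ does not grow.

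\section{Practical Considerations}
\paragraph{Running time}
Perturbed gradient descent adds a small Gaussian vector to each gradient~\cite{jin}. Since $\CO$ is globally smooth, Theorem~\ref{thm:main} gives an algorithm. We count operations in real arithmetic.

\begin{theorem}\label{thm:gd}
Let $k=5r^3$. From any starting point $X_0$, with probability at least $1-\delta$, perturbed gradient descent on $\CO$ visits an $n^{-3}$-stationary point within $\mathrm{poly}(n,\|X_0\|,\log(1/\delta))$ steps. Decoding the first such point gives an $O(\sqrt{\log n})$-approximation.
\end{theorem}

\paragraph{Lower dimension}
The dimension $\log^3n$ is used to enforce inequalities along long paths through triplets alone. We can reduce it with penalties that are defined by convex minimization. For $p\ge1$, let
\begin{align*}
\Pi^s_{ij}&=\min\bigg\{\sum_{a<b}\frac{|\phi_a-\phi_b|^{p+1}}{(D^s_{ab})^p}:\ \phi\in\R^n,\ \phi_i-\phi_j=D^s_{ij}\bigg\},\\
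\Xi^s_i&=\min\bigg\{\sum_{j\ne i}\frac{\psi_j^{p+1}}{(D^s_{ij})^p}:\ 0\le\psi_j\le1,\ \sum_{j\ne i}(1-\psi_j)\le2^s-1\bigg\},\\
L^{(p)}(X)&=F(X)+3^{-p}n^{-5}\sum_s\Big[\sum_{i\ne j}\Pi^s_{ij}+\sum_i\Xi^s_i\Big].
\end{align*}

\begin{theorem}\label{thm:trade}
If $k\ge8p+4$, every local minimum of $L^{(p)}$ can be decoded in expected polynomial time to a tree of cost $O(n^{14/p}\sqrt{\log n})\cdot\OPT$.
\end{theorem}
Thus dimension $O(\log n)$ per scale gives ratio $O(\sqrt{\log n})$, and constant dimension gives any fixed power of $n$. Both theorems are proved in Appendix~\ref{app:practical}.

\section{Analysis}
\subsection{Local minima of \hyp{}}
Increasing the dimension or changing the temperature does not give \hyp{} a guarantee of this kind.

\begin{theorem}\label{thm:trap}
For $n=2^h$ with $h\ge2$, there are similarities $w$ and a tree $T$ with $\CD(T;w)\ge\frac n{16h^3}\OPT$ such that the following hold for every $k\ge2$ and $\tau>0$.
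\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item There is a nonempty open set $\mathcal U\subset\mathbb B_k^n$ with this property: if a continuous path starts in $\mathcal U$ and $\CH$ never exceeds its initial value along it, then every embedding on the path decodes to $T$.
\item If all leaves are constrained to a sufficiently large sphere about the origin, then $\CH$ has a local minimum that decodes to $T$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:trap}. Recall that no tree has ratio above $n/2$.

\subsection{Beyond clustering}\label{sec:sdp}
Theorem~\ref{thm:jl} does not involve trees. Its first consequence concerns systems of equations.

\begin{corollary}\label{cor:eq}
Suppose that $q_1(Y)=\dots=q_m(Y)=1$ for some $Y$ of any dimension. If $p\ge1$ and $k>2(p+1)$, every second-order stationary point $X\in\R^{N\times k}$ of $\sum_c(q_c^p+q_c^{-p})$ satisfies
\[
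\max\{q_c(X),1/q_c(X)\}\le\frac{(2m)^{1/p}}{1-2(p+1)/k}\qquad\text{for all }c.
\]
\end{corollary}
For $0<\delta<1$, take $p=1+\ln(2m)/\delta$ and $k=\lceil4(p+1)/\delta\rceil=O(\delta^{-2}\log 2m)$. The bound is then at most $e^{2\delta}$. In particular, given any subset of the distances of an unknown Euclidean point set, every local minimum in dimension $O(\delta^{-2}\log n)$ reproduces them within $1\pm O(\delta)$. This dimension is optimal for any method. Indeed, for $n^{-0.49}<\delta<1$, some $n$-point sets need dimension $\Omega(\delta^{-2}\log n)$ to preserve squared distances within $1\pm\delta$~\cite{ln}.

Next, every linear inequality in $XX^\top$ can be written as $a(X)\le b(X)$ for two forms, by splitting its matrix into positive and negative parts. The following result therefore covers arbitrary SDP constraints, with error measured relative to the size of their two sides.

\begin{corollary}\label{cor:sdp}
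Let $q_0,a_c,b_c$ be forms with constant terms at least $1/B$. Let $Y$, of any dimension, satisfy $a_c(Y)\le b_c(Y)$ for all $c$, $q_0(Y)\le B$ and $\sum_ca_c(Y)\le B$. For $0<\delta\le1/2$, put $p=\delta^{-1}\ln(4B^2/\delta)$ and let $k\ge(4p+2)/\delta$. Then every second-order stationary point $X\in\R^{N\times k}$ of $q_0+e^{-4\delta p}\sum_ca_c^{p+1}/b_c^p$ satisfies
\[
q_0(X)\le(1+2\delta)q_0(Y),\qquad a_c(X)\le e^{5\delta}b_c(X)\quad\text{for all }c.
\]
\end{corollary}
When $B$ and $1/\delta$ are polynomial in $m$, the rank is $O(\delta^{-2}\log m)$. No genericity, smoothing or constraint qualification is needed.

\section{Conclusion}
Gradient descent on a fixed loss in polylogarithmic dimension attains the best known approximation ratio for Dasgupta's cost. We do not improve that ratio. Our constants are large, and we have not evaluated the method experimentally. The guarantee uses hyperbolic geometry only through~\eqref{eq:D}, so it is explained by dimension and convexity rather than by negative curvature. It remains open whether curvature can give a similar guarantee in constant dimension, and whether one embedding can serve all scales.

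\appendix
\section{Tame losses}\label{app:tame}
\subsection{Proof of Theorem~\ref{thm:jl}}
Write $\Psi_c=\partial_c\Psi(q(X))$. For a direction $U\in\R^{N\times k}$, put $v_c=\tr(U^\top A_cX)$. The chain rule and tameness give
\begin{align*}
\nabla^2f(X)[U,U]&=2\sum_c\Psi_c\tr(U^\top A_cU)+4v^\top\nabla^2\Psi(q(X))\,v\\
&\le2\sum_c\Psi_c\tr(U^\top A_cU)+4\kappa\sum_c|\Psi_c|\frac{v_c^2}{q_c(X)}.
\end{align*}
For $a\in[k']$ and $b\in[k]$, let $U_{ab}$ have column $a$ of $Y$ as its column $b$, and zeros elsewhere. For this direction, $v_c=(Y^\top A_cX)_{ab}$. Summing over $a$ and $b$, we have
\begin{gather*}
\sum_{a,b}\|U_{ab}\|^2=k\|Y\|^2,\qquad \sum_{a,b}\tr(U_{ab}^\top A_cU_{ab})=k\,(q_c(Y)-\alpha_c),\\
\sum_{a,b}v_c^2=\|Y^\top A_cX\|^2\le\|A_c^{1/2}Y\|^2\|A_c^{1/2}X\|^2\le q_c(Y)q_c(X).
\end{gather*}
The last bound has no factor $k$. Add the Hessian inequalities and divide by $2k$ to get
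\[
-\frac\nu2\|Y\|^2\le\sum_c\Psi_c\,(q_c(Y)-\alpha_c)+\varepsilon\sum_c|\Psi_c|\,q_c(Y)=\sum_c\Psi_c\,(u_c-\alpha_c),
\]
where $u_c=(1+\varepsilon\operatorname{sign}\Psi_c)q_c(Y)$. Since $\frac12\langle\nabla f(X),X\rangle=\sum_c\Psi_c(q_c(X)-\alpha_c)$, it follows that
\begin{equation}\label{eq:lin}
\langle\nabla\Psi(q(X)),\,u-q(X)\rangle\ge-\tfrac12\langle\nabla f(X),X\rangle-\tfrac\nu2\|Y\|^2.
\end{equation}
By convexity, the left side is at most $\Psi(u)-f(X)\le f_\varepsilon(Y)-f(X)$.\qed

\subsection{Examples}
A nonnegative combination of $\kappa$-tame functions is $\kappa$-tame if, in each coordinate, their partial derivatives never have opposite signs. This holds in particular when each summand has its own copies of the forms it uses, which we assume unless stated otherwise.

\begin{lemma}\label{lem:examples}
For $p\ge1$ and $r\ge2$, linear functions are $0$-tame, $u^p$ and $u^{-p}$ are $(p+1)$-tame, $a^{p+1}/b^p$ is $(2p+1)$-tame, and $(\sum_jK(u_j))^r$ is $r^2$-tame.
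\end{lemma}
\begin{proof}
The claims for linear functions and powers are immediate. For $\Psi=a^{p+1}/b^p$ and $v=(ax,by)$, Cauchy--Schwarz gives
\[
v^\top\nabla^2\Psi\,v=p(p+1)\Psi\,(x-y)^2\le(2p+1)\Psi\,\big((p+1)x^2+py^2\big).
\]
This is the required bound, because $a|\partial_a\Psi|=(p+1)\Psi$ and $b|\partial_b\Psi|=p\Psi$.

For $K$ we have
\begin{equation}\label{eq:K}
0\le uK''(u)\le r|K'(u)|,\qquad u|K'(u)|\le(r-1)K(u).
\end{equation}
The first bound follows by differentiating $K'=-(1+u^r)^{-1}$. The second follows by integrating $(1+v^r)^{-1}\ge(u/v)^r(1+u^r)^{-1}$ over $v\ge u$. Put $S=\sum_jK(u_j)$ and $V=\sum_j|K'(u_j)|v_j^2/u_j$. Cauchy--Schwarz and~\eqref{eq:K} give $(\sum_jK'(u_j)v_j)^2\le(r-1)SV$. The Hessian form of $S^r$ is therefore
\[
r(r-1)S^{r-2}\Big(\sum_jK'(u_j)v_j\Big)^2+rS^{r-1}\sum_jK''(u_j)v_j^2\le\big((r-1)^2+r\big)\,rS^{r-1}V.
\]
It is nonnegative, and $(r-1)^2+r\le r^2$.
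\end{proof}

We will use the inequality $(1+\varepsilon)/(1-\varepsilon)\le e^{3\varepsilon}$ for $0\le\varepsilon\le1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
With $\varepsilon=2(p+1)/k$, Theorem~\ref{thm:jl} bounds the loss at $X$, and hence each of its terms, by $m(1+\varepsilon)^p+m(1-\varepsilon)^{-p}\le2m(1-\varepsilon)^{-p}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sdp}]
With $\varepsilon=\delta$, Theorem~\ref{thm:jl} bounds the loss at $X$ by
\[
(1+\delta)q_0(Y)+e^{-4\delta p}\cdot2B\,e^{3\delta p}=(1+\delta)q_0(Y)+\frac\delta{2B}\le(1+2\delta)q_0(Y)\le2B.
\]
This proves the first claim. Since $a_c(X)\ge1/B$, it also gives $(a_c(X)/b_c(X))^p\le2B^2e^{4\delta p}\le e^{5\delta p}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Proof outline}
We first isolate the two properties that the decoder needs.

\begin{definition}
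For $1\le\Lambda\le n$, the matrix $X$ is \emph{$\Lambda$-regular} if at every scale $s$:
\begin{enumerate}[label=(R\arabic*),itemsep=0pt,leftmargin=3em]
\item $D^s_{ij}\le\Lambda\rho^s_{ij}$ for all $i\ne j$;
\item for every $i$, fewer than $2^{s+10}$ indices $j\ne i$ have $D^s_{ij}<2/\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stationary}
If $k\ge5r^3$, every $n^{-3}$-stationary point $X$ of $\CO$ is $e^5$-regular and has $F(X)\le32\,\OPT$.
\end{lemma}

\begin{lemma}\label{lem:decode}
If $X$ is $\Lambda$-regular, the decoder runs in expected polynomial time, and always
\[
\CD(\dec_\Lambda(X);w)\le2^{15}+O(\Lambda^2\sqrt{\log n})\,F(X).
\]
\end{lemma}
Since $\OPT\ge2$, these two lemmas imply Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:stationary}}\label{app:stationary}
\paragraph{Encoding an optimal tree}
Let $T^*$ be optimal. At scale $s$, partition $[n]$ into the maximal clusters of $T^*$ with at most $2^s$ leaves. A pair is separated exactly when $|T^*[i\vee j]|>2^s$. Assign to the parts orthogonal vectors of length $\sqrt2$ in $\R^n$, and let $y_i^s$ be the vector of the part containing $i$. The resulting matrix $Y$ has $\|Y\|^2\le2n^2$. Moreover $D^s_{ij}(Y)$ equals $4+1/n$ for separated pairs and $1/n$ otherwise, so it satisfies the triangle inequality. The powers of two below $t$ sum to at most $2t$, and therefore
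\begin{equation}\label{eq:ref}
F(Y)\le2+8\,\OPT\le9\,\OPT.
\end{equation}

\paragraph{Its value under distortion}
Treat $D^s_{il}+D^s_{lj}$ as one form. By Lemma~\ref{lem:examples}, $L$ is a $\kappa$-tame function of forms with $\kappa=2r^2+1$. Thus we may take $\varepsilon=1/r\le1/4$ in Theorem~\ref{thm:jl}. We bound the terms of $L_\varepsilon(Y)$ in turn.
\begin{itemize}[itemsep=0pt]
\item The attraction term is at most $\frac54\cdot9\,\OPT\le12\,\OPT$.
\item A triplet term is at most $e^{-4r}\cdot\frac54\cdot5\cdot e^{3\varepsilon r^2}\le7e^{-r}$.
\item In a repulsion term, at most $2^s-1$ indices $j$ lie in the part of $i$, and each contributes at most $K(0)\le2$. Every other index contributes at most $K(3)\le3^{1-r}/(r-1)\le1/n$. The term is thus at most $e^{-4r}2^r\le e^{-r}$.
\end{itemize}
There are at most $n^4\le e^r$ triplet and repulsion terms. Hence $L_\varepsilon(Y)\le12\,\OPT+7\le16\,\OPT$.

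\paragraph{Using stationarity}
Put $\mu=n^{-3}$. We have
\[
\nabla\CO=\frac{\nabla L}L+2\mu X,\qquad \nabla^2\CO=\frac{\nabla^2L}L-\frac{\nabla L\,\nabla L^\top}{L^2}+2\mu I.
\]
At a $\mu$-stationary point these identities give $\nabla^2L\succeq-3\mu L\,I$ and
$\langle\nabla L,X\rangle\le L\,(\mu\|X\|-2\mu\|X\|^2)\le\mu L/8$. Theorem~\ref{thm:jl} now yields
\[
L(X)\le16\,\OPT+(\mu/16+3\mu n^2)L(X)\le16\,\OPT+\tfrac12L(X).
\]
So $F(X)\le L(X)\le32\,\OPT\le32n$.

\paragraph{Regularity}
Every term of~\eqref{eq:L} is at most $32n$. Since $D^s_{ij}\ge1/n$ and $32n^2\le e^r$, we obtain
\[
D^s_{ij}\le e^{5/r}(D^s_{il}+D^s_{lj}),\qquad \sum_{j\ne i}K(D^s_{ij})\le e^52^s.
\]
Split a simple path at a middle vertex and use induction. If the path has at most $2^t$ edges, the value of $D^s$ between its endpoints is at most $e^{5t/r}$ times its length. Taking $t=\lceil\log_2n\rceil\le r$ proves (R1). Next, $K(u)\ge1/4$ for $u\le1/2$. Hence at most $4e^52^s<2^{s+10}$ indices $j\ne i$ have $D^s_{ij}\le1/2$, which proves (R2).\qed

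\subsection{Proof of Lemma~\ref{lem:decode}}
The rounding and its chaining analysis are due to Arora, Rao and Vazirani~\cite{arv}. We follow the variance argument in~\cite{bs}, and give the details because our metric only approximates squared Euclidean distance.

Fix a cluster $A$ of size $m\ge2^{15}$, with scale $s$, so that $2^{s+15}\le m<2^{s+16}$. Write $\rho=\rho^s$ and $v_i=\sqrt\Lambda\,x^s_i$. By (R1), $\|v_i-v_j\|^2\le\Lambda^2\rho_{ij}$. If $D^s_{ij}\ge2/\Lambda$, then $\|v_i-v_j\|^2\ge2-\Lambda/n\ge1$. By (R2), for each $i$ at most $m/32$ points $j\in A$, including $i$, have $\|v_i-v_j\|<1$.

\paragraph{The projection has a gap}
Call an ordered pair \emph{close} if $|\langle g,v_i-v_j\rangle|<1/32$. A pair at distance at least $1$ is close with probability at most $1/32$. So the expected number of close pairs is at most $m^2/16$. Before any removals, at least $m/2$ points lie between the last point of $P$ and the first point of $Q$, inclusive. If those two points are close, there are at least $m^2/4$ close pairs. By Markov's inequality, with probability at least $3/4$,
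\begin{equation}\label{eq:gap}
\langle g,v_j-v_i\rangle\ge1/32\qquad\text{for all }i\in P,\ j\in Q.
\end{equation}

\paragraph{Few pairs are removed}
Draw an arc $(i,j)$ on $A$ when $\rho_{ij}\le\Delta$ and $\langle g,v_j-v_i\rangle\ge1/32$. Let $\mathcal M(g)$ be a largest set of vertex-disjoint arcs, chosen so that $\mathcal M(-g)$ is the reversal of $\mathcal M(g)$. Each point $i$ is then a tail and a head of $\mathcal M$ with the same probability $p_i$. Put $\beta=\E|\mathcal M|=\sum_ip_i$. We claim that $\beta\le m/32$.

Suppose not. For $0\le t\le H$, define
\[
G_i^t=\max\{\langle g,v_j-v_i\rangle:\ j\in A,\ \rho_{ij}\le t\Delta\},\qquad \Phi_t=\sum_ip_i\,\E G_i^t.
\]
Each vector in this maximum has norm at most $(\Lambda^2H\Delta)^{1/2}=2^{-11}$. The Gaussian Poincar\'e inequality and the standard bound for a maximum of Gaussians give
\[
\operatorname{Var}G_i^t\le2^{-22},\qquad \E G_i^t\le2^{-11}\sqrt{2\ln n}.
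\]
In particular, the covariance of $G_i^t$ with any indicator has absolute value at most $2^{-12}$. For an arc $(i,j)$, the triangle inequality for $\rho$ gives $G_i^{t+1}\ge G_j^t+1/32$. Summing over $\mathcal M(g)$ and taking expectations,
\[
\Phi_{t+1}\ge\Phi_t+\beta/32-2^{-11}m\ge\Phi_t+\beta/64\qquad(t<H).
\]
Since $\Phi_0=0$, we get $H\beta/64\le\Phi_H\le2^{-11}\beta\sqrt{2\ln n}$. This contradicts $H\ge\sqrt{\ln n}$ and proves the claim.

Thus $|\mathcal M(g)|\le m/8$ with probability at least $3/4$. When~\eqref{eq:gap} holds, the removed pairs are vertex-disjoint arcs, so there are at most $|\mathcal M(g)|$ of them. Each trial therefore succeeds with probability at least $1/2$.

\paragraph{The cost of the tree}
After a successful trial, $|P|=|Q|\ge m/8$ and $\rho(P,Q)>\Delta$. Every candidate $S$ contains $P$ and avoids $Q$, so both children have size at most $7m/8$. A uniform $\theta\in[0,\Delta]$ separates $i$ and $j$ with probability at most $\rho_{ij}/\Delta\le D^s_{ij}/\Delta$. The split of $A$ hence contributes
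\[
m\cdot w(S,A\setminus S)\le\frac{2^{16}}\Delta\,2^s\sum_{i<j,\ i,j\in A}w_{ij}D^s_{ij}
\]
to the cost. Because $(7/8)^6<1/2$, a pair lies in at most six clusters of any one scale. All such splits together cost at most $6\cdot2^{16}F(X)/\Delta$. Splits of clusters with fewer than $2^{15}$ points cost at most $2^{15}\sum_{i<j}w_{ij}=2^{15}$.\qed

\section{Running time and lower dimension}\label{app:practical}
\subsection{Proof of Theorem~\ref{thm:gd}}
We use the following theorem of Jin et al.~\cite{jin}. Let $f$ be bounded below, with $\ell_1$-Lipschitz gradient and $\ell_2$-Lipschitz Hessian. With suitable step size and noise level, and with probability at least $1-\delta$, perturbed gradient descent visits a point with $\|\nabla f\|\le\eta$ and $\nabla^2f\succeq-\sqrt{\ell_2\eta}\,I$ within $\widetilde O(\ell_1(f(X_0)-\inf f)/\eta^2)$ steps. Here $\widetilde O$ hides factors polylogarithmic in the dimension, in $1/\delta$ and in the other parameters.

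Call a positive function $f$ \emph{$B$-moderate} if along every unit-speed line $|f^{(t)}|\le B^tf$ for $t=1,2,3$. Positive combinations preserve this property, and under products the values of $B$ add. If $|u^t\phi^{(t)}(u)|\le c^t\phi(u)$ for $t=1,2,3$ with $c\ge1$, the chain rule shows that $\phi\circ f$ is $2cB$-moderate. For $\phi(u)=u^a$ we may take $c=|a|+2$. For $\phi=K$ we may take $c=2r$, by~\eqref{eq:K} and the bound $u^2|K'''(u)|\le2r^2|K'(u)|$, which follows by differentiation.

Each $D^s_{ij}$ is $2\sqrt n$-moderate. Hence $L$ is $B$-moderate with $B=O(r^2\sqrt n)$, and the first three directional derivatives of $\ln L$ are bounded by $B$, $2B^2$ and $6B^3$. By polarization, we may take $\ell_1=\Theta(B^2)$ and $\ell_2=\Theta(B^3)$ for $\CO$.

Finally, $L\ge F\ge1/n$ gives $\CO\ge-\ln n$. Also $\ln L(0)=O(\log^2n)$, so $\CO(X_0)\le O(\log^2n)+B\|X_0\|+\|X_0\|^2$. Apply the quoted theorem with $\eta=n^{-6}/\ell_2$. Stationarity can be checked in polynomial time, and Theorem~\ref{thm:main} finishes the proof.\qed

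\subsection{Proof of Theorem~\ref{thm:trade}}
Write $L^{(p)}=\Psi\circ q$. Each penalty has its own copies of the forms, and the value $D^s_{ij}$ in the constraint of $\Pi^s_{ij}$ is a separate coordinate $u_0$. The function $|x|^{p+1}/u^p$ is jointly convex, and partial minimization preserves convexity. So $\Psi$ is finite and convex on the positive orthant.

\paragraph{A tame majorant}
Let $X$ be a local minimum, and fix minimizers $\phi,\psi$ at $X$ for all the penalties. Define $\widehat\Psi$ by evaluating each $\Xi$ at the fixed $\psi$, and each $\Pi$ at the fixed $\phi$ multiplied by $u_0/D^s_{ij}(X)$. Then $\widehat\Psi\ge\Psi$, with equality at $q(X)$.

The function $\widehat\Psi$ is a nonnegative combination of linear terms, terms $u_0^{p+1}/u_{ab}^p$ and terms $u_j^{-p}$. The only shared coordinates are the $u_0$, in which all terms increase. So $\widehat\Psi$ is $(2p+1)$-tame. The point $X$ is also a local minimum of $\widehat\Psi\circ q$. Inequality~\eqref{eq:lin}, with $\varepsilon=1/2$ and $Y$ from Appendix~\ref{app:stationary}, gives a vector $u$ with
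\[
\tfrac12q_c(Y)\le u_c\le\tfrac32q_c(Y),\qquad\langle\nabla\widehat\Psi(q(X)),u-q(X)\rangle\ge0.
\]
Any subgradient of $\Psi$ at $q(X)$ is also one of $\widehat\Psi$, so it equals $\nabla\widehat\Psi(q(X))$. Therefore $L^{(p)}(X)\le\Psi(u)$.

\paragraph{Bounding $\Psi(u)$}
Fix a scale, and let $d$ be the metric with $d(a,b)=D^s_{ab}(Y)\le5$ for $a\ne b$. In $\Pi^s_{ij}$, choose $\phi_a=-u_0\,d(i,a)/d(i,j)$. Then $|\phi_a-\phi_b|\le\frac32d(a,b)\le3u_{ab}$, so this penalty is at most $4n^23^p$. In $\Xi^s_i$, choose $\psi_j=0$ on the part of $i$ and $\psi_j=1$ elsewhere, so this penalty is at most $n$. There are at most $n^3$ penalties. With~\eqref{eq:ref}, we get
\[
F(X)\le L^{(p)}(X)\le\tfrac32\cdot9\,\OPT+4\le16\,\OPT.
\]
In particular, every $\Pi^s_{ij}$ and $\Xi^s_i$ at $X$ is at most $M=16\cdot3^pn^6$.

\paragraph{Regularity}
Put $\Lambda=4(nM)^{1/p}=O(n^{7/p})$. If $\Lambda>n$, any tree meets the claimed bound, so assume $\Lambda\le n$. H\"older's inequality along a shortest path gives $\Pi^s_{ij}\ge(D^s_{ij})^{p+1}/(\rho^s_{ij})^p$. Since $D^s_{ij}\ge1/n$, (R1) follows. If more than $2^{s+1}$ indices $j$ had $D^s_{ij}<2/\Lambda$, one of them would have $\psi_j\ge1/2$. This would give $\Xi^s_i>2^{-p-1}(\Lambda/2)^p=nM/2\ge M$, so (R2) holds too. Lemma~\ref{lem:decode} completes the proof.\qed

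\section{Proof of Theorem~\ref{thm:trap}}\label{app:trap}
\subsection{The instance}
Identify the datapoints with $\{0,1\}^h$, and let $T$ be the complete binary tree that splits on bits $1,\dots,h$ in order. Put $b=\lceil\log_2h\rceil$. The last $b$ bits of a point encode its \emph{label} in $\{1,\dots,2^b\}$. The nonzero similarities are as follows.
\begin{itemize}[itemsep=0pt]
\item For $t\le h-b$, two points with label $t$ that differ only in bit $t$ have similarity $t\,2^{b+h-t}$.
\item For $t>h-b$, two points that first differ in bit $t$ have similarity $t\,2^b$.
\end{itemize}
The pairs of the first kind form a matching. Those belonging to bit $t$ have total weight $tn^2/2^{t+1}$, and these totals sum to at most $n^2$. The pairs of the second kind have total weight at most $n4^bh/2\le2nh^3$. Merging the matched pairs first gives $\OPT\le2n^2+2n^2h^3\le4n^2h^3$. The root split of $T$ alone costs $n^3/4$, which proves the claimed ratio.

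Let $\bar w(\cdot,\cdot)$ denote average similarity between two sets. Call $(A,B,C)$ a \emph{block} if $A,B$ are the children of a node splitting on bit $t$, and $C$ is the other child of an ancestor splitting on bit $t'<t$. The products $A\times B\times C$ partition the triplets $\{i,j|l\}$ of $T$. If $t\le h-b$, labels are equidistributed in $A$ and $B$, so $\bar w(A,B)=t$ and $\bar w(A,C)=\bar w(B,C)=t'$. If $t>h-b$, then $\bar w(A,B)=2^bt$ and the other two averages are at most $2^bt'$. In both cases,
\begin{equation}\label{eq:avg}
\bar w(A,B)\ge1,\qquad \bar w(A,B)\ge(1+1/h)\max\{\bar w(A,C),\bar w(B,C)\}.
\end{equation}

\subsection{Embeddings with a large margin}
The \emph{margin} of $Z$ is the continuous function
\[
\gamma(Z)=\min_{\{i,j|l\}\text{ in }T}\big(e_{ij}-\max\{e_{il},e_{jl}\}\big).
\]

\begin{lemma}\label{lem:margin}
If $\gamma=\gamma(Z)>0$, then $Z$ decodes to $T$. Moreover, every triplet $\{i,j|l\}$ of $T$ satisfies
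$|e_{il}-e_{jl}|\le\omega(\gamma):=\operatorname{arccosh}(1+1/\cosh\gamma)$.
\end{lemma}
\begin{proof}
Let $A$ be a proper cluster of $T$, and let $(i,l)$ be the first processed pair with $i\in A$ and $l\notin A$. All pairs $(i,j)$ with $j\in A$ are processed earlier. So single linkage forms $A$, which proves the first claim.

Pass to the Klein model, where geodesic segments are straight and a point $x$ at distance $e$ from the origin has $1/\cosh e=\sqrt{1-\|x\|^2}=:h_x$. For $0\le\theta\le1$,
\begin{equation}\label{eq:klein}
f_\theta(x,y)^2:=1-\|\theta x+(1-\theta)y\|^2=\theta h_x^2+(1-\theta)h_y^2+\theta(1-\theta)\|x-y\|^2.
\end{equation}
By Minkowski's inequality,
\[
f_\theta(x,z)\le\sqrt{\theta h_x^2+\theta(1-\theta)\|x-y\|^2}+\sqrt{(1-\theta)h_z^2+\theta(1-\theta)\|y-z\|^2}\le f_\theta(x,y)+f_\theta(y,z).
\]
Maximizing over $\theta$ shows that $f_{ij}=1/\cosh e_{ij}$ obeys the triangle inequality. Now use $\cosh(a+a')\ge\cosh a\cosh a'$ for $a,a'\ge0$. It gives $f_{ij}\le\min\{f_{il},f_{jl}\}/\cosh\gamma$, so $f_{il}$ and $f_{jl}$ are within a factor $1+1/\cosh\gamma$ of each other. A second use gives $\cosh(e_{il}-e_{jl})\le1+1/\cosh\gamma$.
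\end{proof}

Large margins exist. Place the point $(i_1,\dots,i_h)$ at angle $\vartheta_i=\sum_ti_t\xi^t$ on a great circle of a sphere about the origin. By~\eqref{eq:klein}, $1/\cosh e_{ij}\to\sin(|\vartheta_i-\vartheta_j|/2)$ as the radius grows. If $i$ and $j$ first differ in bit $t$, this limit is $(1+O(\xi))\xi^t/2$. Taking $\xi$ small, any prescribed margin is exceeded on all sufficiently large spheres.

\subsection{The barrier}
Define the excess loss
\[
\mathcal E(Z)=\CH(Z;w,\tau)-\CD(T;w)=\sum_{\{i,j|l\}\text{ in }T}\big[(w_{ij}-w_{il})\pi_{il}+(w_{ij}-w_{jl})\pi_{jl}\big].
\]
Choose $\gamma_0>0$ so that $\omega=\omega(\gamma_0)$ satisfies $e^{4\omega/\tau}\le1+1/(2h)$. Suppose that $\gamma(Z)=\gamma_0$, and fix a block $(A,B,C)$. Applying Lemma~\ref{lem:margin} to one endpoint at a time, the depths on $A\times B$ differ by at most $2\omega$, and so do those on $(A\cup B)\times C$. Hence all the weights $\pi_{il},\pi_{jl}$ of the block lie in $[\pi,e^{4\omega/\tau}\pi]$, where $\pi$ is the smallest of them. By~\eqref{eq:avg}, the block contributes at least
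\[
|A||B||C|\,\pi\Big(2\bar w(A,B)-e^{4\omega/\tau}\big(\bar w(A,C)+\bar w(B,C)\big)\Big)\ge\frac\pi{h+1}
\]
to $\mathcal E(Z)$. A triplet attaining the margin has $\max\{\pi_{il},\pi_{jl}\}\ge e^{-\gamma_0/\tau}/3$, so its block has $\pi\ge e^{-\gamma_0/\tau}/6$. Therefore
\[
\gamma(Z)=\gamma_0\quad\Longrightarrow\quad\mathcal E(Z)\ge\mathcal E_0:=\frac{e^{-\gamma_0/\tau}}{6(h+1)}.
\]
On the other hand, $\mathcal E(Z)\le n^3\max_{ij}w_{ij}\cdot e^{-\gamma(Z)/\tau}$ for all $Z$. So the open set
$\mathcal U=\{Z:\gamma(Z)>\gamma_0,\ \mathcal E(Z)<\mathcal E_0\}$ contains every embedding with a sufficiently large margin.

A path as in (i) keeps $\mathcal E<\mathcal E_0$, so its margin never reaches $\gamma_0$, and it decodes to $T$ throughout. For (ii), minimize $\mathcal E$ over the compact set of embeddings on the given sphere with $\gamma\ge\gamma_0$. For a large sphere this set meets $\mathcal U$. The minimizer then has $\mathcal E<\mathcal E_0$ and hence $\gamma>\gamma_0$. It is thus a local minimum on the sphere, and it decodes to $T$.\qed

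\end{document}
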